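\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\def\LO{\mathbb{L}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\H{\mathbb{H}}
\def\S{\mathbb{S}}
\def\Rea{\mathop{\rm Re}\nolimits}
\newtheorem{teo}{Theorem}
\newtheorem{pro}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}
\newtheorem{remark}[teo]{Remark}
\numberwithin{equation}{section}

\title{Complete flat surfaces and embedded flat tori\\ in anti-de Sitter $3$-space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We replace the implicit hypothesis in the classification of isometric immersions of $\LO^2$ into $\H^3_1$, due to Le\'on-Guzm\'an, Mira and Pastor, by an explicit necessary and sufficient condition. We then show that every Lorentzian flat torus in $\H_1^3$ comes from two regular closed curves in $\H^2$, and we determine exactly which flat tori embed isometrically with nowhere vanishing mean curvature. All those of area greater than $8\sqrt5\,\pi^2$ do, and this constant is optimal. Almost every Lorentzian flat torus of any prescribed area embeds, but some admit no isometric immersion at all.
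\end{abstract}

\section{Introduction}

The Lorentz plane $\LO^2$ has many isometric immersions into anti-de Sitter space $\H_1^3$, and some of them close up to tori. This paper deals with two global questions about these surfaces: when they are complete, and which intrinsic flat tori occur among them.

Dajczer and Nomizu \cite{DN} constructed timelike flat surfaces in $\H_1^3$ as products of two curves, and asked whether the resulting surfaces are complete. Following Kitagawa's work \cite{K1} on $\S^3$, Le\'on-Guzm\'an, Mira and Pastor \cite{LMP} proved that every isometric immersion of $\LO^2$ is generated by two wave fronts in $\H^2$ whose curvatures have disjoint ranges. Their main theorem \cite[Theorem 22]{LMP} assumes in addition that a certain map of $\R^2$ is a global diffeomorphism. They give a sufficient condition for this, and an example where it fails. The same difficulty appears for flat surfaces in $\S^3$ in the papers of Sasaki \cite{Sa} and Cecil \cite{Ce}.

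Our first result, Theorem \ref{complete}, makes this classification explicit. Completeness fails exactly when the two curvature ranges touch and two matching ends of the fronts approach the common value at an integrable rate. The surface is then isometric to a half-plane or a strip. The proof rests on an elementary fact about sums of plane curves. The alternative ``plane, half-plane or strip'' is familiar from the work of Efimov and Kantor on plane maps; see the survey \cite{Al}. The associated Riemannian metrics are also the subject of a recent preprint of Akamine and Umehara \cite{AU}. Its text was not available to us, and we claim no priority for the planar statement. Our results on tori do not depend on that statement.

The larger part of the paper concerns tori. The basic examples are the Hopf tori of \cite{BFLM}, Lorentzian relatives of those of Pinkall \cite{Pi}. By \cite[Theorem 23]{LMP}, every flat torus in $\H_1^3$ comes from two closed fronts, one of which may be singular. That description does not say which tori are embedded, nor which flat metrics are realized. We prove the following.

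\begin{enumerate}
\item Both fronts can always be taken regular (Theorem \ref{tori}). If the torus is embedded, both have turning number $\pm1$ (Theorem \ref{emb}). In particular, embedded flat tori are antipodally symmetric, as Kitagawa \cite{K2} proved in $\S^3$; see also \cite{DS}.
\item A torus $\LO^2/\Lambda$ embeds isometrically with nowhere vanishing mean curvature if and only if $\Lambda$ has a basis satisfying the explicit inequalities \eqref{C}. This holds whenever the area exceeds $8\sqrt5\,\pi^2$, and the constant is optimal (Theorems \ref{crit} and \ref{area}).
\item With no assumption on the mean curvature, the extremal shape is still the \emph{golden} torus, associated with the form $a^2+ab-b^2$. Every other flat torus of area greater than $15.8\pi^2$ embeds, while the golden torus of area $15.9\pi^2$ does not (Theorems \ref{area} and \ref{golden}).
\item For each $S>0$, almost every flat torus of area $S$ embeds (Theorem \ref{generic}). Nevertheless, there are explicit flat tori with no isometric immersion into $\H_1^3$ (Theorem \ref{none}).
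\end{enumerate}

Thus the optimal area threshold for arbitrary embeddings lies between $15.9\pi^2$ and $8\sqrt5\,\pi^2\approx17.89\pi^2$. We do not determine its exact value. We also find that the product tori of large area are not rigid, in contrast with the theorem of Enomoto, Kitagawa and Umehara \cite{EKU} on Clifford tori in $\S^3$.

The paper is organized as follows. Section 2 recalls the representation formula, and Section 3 contains the completeness criterion. Section 4 classifies flat tori in terms of regular curves. Section 5 constructs embeddings of prescribed tori, and Section 6 gives the obstructions. Section 7 returns to the question of Dajczer and Nomizu. All maps are smooth, and statements of \cite{LMP} are numbered as in its arXiv version.

\section{The geometry of $\H_1^3$}

Identify $\R^4_2$ with the algebra of elements $z=z_0+z_1i+z_2j+z_3k$, where $i^2=-1$, $j^2=k^2=1$ and $ij=-ji=k$. It is isomorphic to the algebra of real $2\times2$ matrices, with $\Rea z$ equal to half the trace. The metric is $\langle z,w\rangle=-\Rea(z\bar w)$, and $\H_1^3=\{z\bar z=1\}$ is a group on which this metric is bi-invariant.

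We identify $\LO^2$ with the span of $i$ and $k$. For $w=(x,y)=xi+yk$ and $\tilde w=(\tilde x,\tilde y)$ we write
$$Q(w,\tilde w)=x\tilde x-y\tilde y=-\langle w,\tilde w\rangle,\qquad Q(w)=Q(w,w),\qquad w\wedge\tilde w=x\tilde y-y\tilde x .$$
So $Q$ is positive on timelike vectors, and
\begin{equation}\label{gram}
Q(w,\tilde w)^2-Q(w)Q(\tilde w)=(w\wedge\tilde w)^2 .
\end{equation}

Let $a_1,a_2:\R\to\H_1^3$ be curves such that $\alpha_i:=\bar a_ia_i'$ takes values in $\LO^2$ and $\alpha_1(u)\wedge\alpha_2(v)$ never vanishes. Put
\begin{equation}\label{rep}
f=a_1(u)\,\overline{a_2(v)},\qquad N=a_1(u)\,j\,\overline{a_2(v)},\qquad \Phi(u,v)=\int_0^u\alpha_1-\int_0^v\alpha_2 .
\end{equation}
Then $f_u=a_1\alpha_1\bar a_2$ and $f_v=-a_1\alpha_2\bar a_2$. Hence $f$ is an immersion with unit normal $N$, its metric is the pullback by $\Phi$ of that of $\LO^2$, and its second fundamental form is $2(\alpha_1\wedge\alpha_2)\,du\,dv$. In particular, its mean curvature vanishes exactly where $\langle\alpha_1,\alpha_2\rangle=0$. We call the pair \emph{normalized} if $a_1(0)=a_2(0)=1$ and
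\begin{equation}\label{norm}
\alpha_1=(\cos\omega_1,\sin\omega_1),\quad \alpha_2=(-\cos\omega_2,\sin\omega_2),\quad 0<\omega_1(u)+\omega_2(v)<\pi .
\end{equation}

\begin{teo}[{\cite[Proposition 5, Theorems 8 and 11]{LMP}}]\label{lmp}
Up to congruence, the isometric immersions of $\LO^2$ into $\H_1^3$ are the maps $f\circ\Phi^{-1}$ given by those normalized pairs for which $\Phi$ is a diffeomorphism of $\R^2$ onto $\LO^2$.
\end{teo}

The following operations change $f$ only by a congruence or a reparametrization, and $\Phi$ accordingly by an isometry of $\LO^2$. We use them freely.
\begin{itemize}
\item Reparametrizing or reversing either curve, and interchanging the two curves.
\item Replacing both $a_i$ by $a_ie^{rj}$. This applies the same boost to $\alpha_1$ and $\alpha_2$.
\item Replacing both $a_i$ by $a_i\,i$. This applies the reflection $(x,y)\mapsto(x,-y)$.
\end{itemize}

The map $z\mapsto(zi\bar z,zk\bar z)$ is a double covering of the unit tangent bundle of $\H^2$. If $\bar aa'=(x',y')$, then $\gamma=ai\bar a$ and $\nu=ak\bar a$ satisfy $\gamma'=2y'\,aj\bar a$ and $\nu'=-2x'\,aj\bar a$. So $\gamma$ is a front with normal $\nu$. If $y'>0$, it is regular, and its arc length $s$ and geodesic curvature $k_g$ satisfy
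\begin{equation}\label{ds}
ds=2\,dy,\qquad k_g\,ds=2\,dx .
\end{equation}
Every regular curve in $\H^2$ arises in this way. We say that the fronts $\gamma_i=a_ii\bar a_i$ \emph{generate} $f$. For a normalized pair their curvatures are $k_1=\cot\omega_1$ and $k_2=-\cot\omega_2$.

\section{Isometric immersions of $\LO^2$ into $\H_1^3$}

Write $\R_+=[0,\infty)$ and $\R_-=(-\infty,0]$. We first compute the image of a sum of two monotone plane curves.

\begin{lem}\label{plane}
Let $p_1,r_1,p_2,r_2\ge0$ be smooth functions on $\R$ with $p_i+r_i\geq\delta>0$ and $p_1(u)r_2(v)+r_1(u)p_2(v)>0$ for all $u,v$. Then
$$\Psi(u,v)=\Big(\int_0^up_1-\int_0^vp_2,\ \int_0^ur_1+\int_0^vr_2\Big)$$
is a diffeomorphism of $\R^2$ onto $I\times J$, where
$$I=\Big(-\!\int_{\R_-}\!p_1-\!\int_{\R_+}\!p_2,\ \int_{\R_+}\!p_1+\!\int_{\R_-}\!p_2\Big),\qquad
J=\Big(-\!\int_{\R_-}\!(r_1+r_2),\ \int_{\R_+}\!(r_1+r_2)\Big).$$
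At least one of the intervals $I,J$ is $\R$.
\end{lem}

\begin{proof}
The Jacobian $p_1r_2+r_1p_2$ is positive. If $\Psi(u,v)=\Psi(u',v')$, the vectors $\int_u^{u'}(p_1,r_1)$ and $\int_v^{v'}(-p_2,r_2)$ are opposite. Their determinant is the integral of the Jacobian over a rectangle, so $u=u'$ or $v=v'$. Then both vectors vanish, and both equalities hold. Thus $\Psi$ is a diffeomorphism onto an open set, which is contained in $I\times J$.

We show that this set is closed in $I\times J$. Suppose that $\Psi(u_n,v_n)$ converges to a point of $I\times J$ while $(u_n,v_n)\to\infty$. Since $p_i+r_i\ge\delta$, both sequences are unbounded, and along a subsequence each tends to $+\infty$ or $-\infty$. If the signs agree, the second component of $\Psi(u_n,v_n)$ tends to an endpoint of $J$. If they differ, the first component tends to an endpoint of $I$. Both are impossible, so the image is $I\times J$.

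Finally, if $I\ne\R$, then $p_1$ is integrable on some $\R_\epsilon$ and $p_2$ on $\R_{-\epsilon}$. Hence $\int_{\R_\epsilon}r_1=\int_{\R_{-\epsilon}}r_2=\infty$, and $J=\R$.
\end{proof}

For a normalized pair let $\omega_i^-=\inf\omega_i$ and $\omega_i^+=\sup\omega_i$. For a sign $\epsilon$, consider the integrals of nonnegative functions
$$D_i(\epsilon)=\int_{\R_\epsilon}\sin(\omega_i-\omega_i^-),\qquad U_i(\epsilon)=\int_{\R_\epsilon}\sin(\omega_i^+-\omega_i).$$

\begin{teo}[Explicit classification of complete examples]\label{complete}
For every normalized pair, $\Phi$ is a diffeomorphism onto $\LO^2$, an open half-plane or an open strip. The surface $f$ is geodesically incomplete if and only if, for some sign $\epsilon$, one of the following holds:
\begin{itemize}
\item[(a)] $\omega_1^-+\omega_2^-=0$ and $D_1(\epsilon)+D_2(-\epsilon)<\infty$;
\item[(b)] $\omega_1^++\omega_2^+=\pi$ and $U_1(\epsilon)+U_2(\epsilon)<\infty$.
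\end{itemize}
Consequently, up to congruence, the isometric immersions of $\LO^2$ into $\H_1^3$ are exactly those given by the normalized pairs for which neither (a) nor (b) holds for either sign.
\end{teo}

\begin{proof}
Once $\Phi$ is known to be injective, $f$ is complete if and only if $\Phi$ is onto.

Suppose first that $\omega_2$ is constant. Then $\Phi$ maps the $v$-lines onto parallel straight lines, and the linear form $x\sin\omega_2+y\cos\omega_2$ takes the value $\int_0^u\sin(\omega_1+\omega_2)$ on them. So $\Phi$ is a diffeomorphism onto the plane, a half-plane or a strip. It fails to be onto exactly when $\int_{\R_\epsilon}\sin(\omega_1+\omega_2)<\infty$ for some $\epsilon$. This forces $\omega_1^-+\omega_2=0$ or $\omega_1^++\omega_2=\pi$. The integral then equals $D_1(\epsilon)$ or $U_1(\epsilon)$ respectively, while $D_2=U_2=0$. This proves the claim, and the case of constant $\omega_1$ is symmetric.

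Otherwise $\Theta=\omega_1^+-\omega_1^-$ lies in $(0,\pi)$. In the linear coordinates
$$y\cos\omega_1^--x\sin\omega_1^-,\qquad x\sin\omega_1^+-y\cos\omega_1^+,$$
the map $\Phi$ has the form of Lemma \ref{plane}, with
$$p_1=\sin(\omega_1-\omega_1^-),\quad r_1=\sin(\omega_1^+-\omega_1),\quad p_2=\sin(\omega_1^-+\omega_2),\quad r_2=\sin(\omega_1^++\omega_2).$$
These functions are nonnegative, $p_i+r_i\ge\sin\Theta$, and the Jacobian is $\sin\Theta\,\sin(\omega_1+\omega_2)$.

If $\omega_1^-+\omega_2^->0$, then $p_2$ has a positive lower bound and $I=\R$. If $\omega_1^-+\omega_2^-=0$, then $p_2=\sin(\omega_2-\omega_2^-)$. So $I\neq\R$ is equivalent to (a). In the same way, $J\ne\R$ is equivalent to (b). The last assertion follows from Theorem \ref{lmp}.
\end{proof}

\begin{remark}
Suppose that both fronts are regular, with $k_1>k_2$. By \eqref{ds}, condition (a) says that the forward end of one curve and the backward end of the other both have finite length. Condition (b) says that $\inf k_1=\sup k_2=\kappa$, and that $\int|k_i-\kappa|\,ds$ is finite on both forward ends or on both backward ends.

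The map $\Phi$ also develops the Riemannian metric $du^2+2\cos(\omega_1+\omega_2)\,du\,dv+dv^2$. So the same criterion decides the completeness of the flat surfaces in $\S^3$ studied in \cite{Sa,Ce}.
\end{remark}

\section{The classification of flat tori}

A Lorentzian flat torus is geodesically complete \cite{Ca}. An orientation-preserving isometry of $\LO^2$ without fixed points is a translation, so the torus is $\LO^2/\Lambda$ for a lattice $\Lambda$.

Let $\gamma$ be a regular closed curve in $\H^2$, always taken over its least period $T$. Let $L$ be its length, $n$ its turning number, and $A$ its algebraic area, that is, the integral of its winding number. Its lift $a$ defines a loop of degree $n$ in $\H_1^3/\{\pm1\}$, whose fundamental group is generated by $e^{ui}$, $0\le u\le\pi$. Thus $a(u+T)=(-1)^na(u)$. By \eqref{ds} and the Gauss--Bonnet formula,
\begin{equation}\label{period}
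w(\gamma):=\int_0^T\bar aa'=\Big(\pi n+\frac A2,\ \frac L2\Big).
\end{equation}
This is the analogue of Pinkall's formula \cite{Pi} for the lattice of a Hopf torus.

\begin{teo}[Flat tori from regular curves]\label{tori}
Let $\gamma_1,\gamma_2$ be regular closed curves in $\H^2$ with $\min k_1>\max k_2$, and let $w_i=w(\gamma_i)$. They generate an isometric immersion of $\LO^2$ whose group of periods is
$$\Lambda(\gamma_1,\gamma_2)=\{r_1w_1-r_2w_2:\ r_1,r_2\in\Z,\ r_1n_1\equiv r_2n_2 \ ({\rm mod}\ 2)\}.$$
Conversely, up to isometries of $\LO^2$ and $\H_1^3$, every isometric immersion of a torus $\LO^2/\Lambda$ arises in this way, with $\Lambda\subset\Lambda(\gamma_1,\gamma_2)$.
\end{teo}

\begin{proof}
Consider any immersion $f\circ\Phi^{-1}$ as in Theorem \ref{lmp}, and let $\lambda$ be a period of it. Translation by $\lambda$ preserves the pair of asymptotic directions. No value of $\alpha_1$ is parallel to a value of $\alpha_2$, and two values of $\omega_i$ differ by less than $\pi$. Hence the translation preserves the fields $\partial_u$ and $\partial_v$. It therefore has the form $(u,v)\mapsto(u+p,v+q)$, where $p$ and $q$ are periods of $\alpha_1$ and $\alpha_2$.

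It follows that $a_1(u+p)=ga_1(u)$ and $a_2(v+q)=g'a_2(v)$ for constants $g,g'$ with $gf=fg'$. At the origin this gives $g=g'$. Differentiating there, we see that $g$ commutes with $i$ and $k$, so $g=\pm1$. Thus the periods are exactly the vectors $\Phi(p,q)$ such that
\begin{equation}\label{sign}
a_1(u+p)\equiv\pm a_1(u),\qquad a_2(v+q)\equiv\pm a_2(v),\qquad\text{with equal signs.}
\end{equation}
For closed curves with $\min k_1>\max k_2$, the sum $\omega_1+\omega_2$ stays in a compact subset of $(0,\pi)$, so $\Phi$ is a diffeomorphism by \cite[Proposition 5]{LMP}. Then \eqref{sign} gives the first assertion.

Conversely, suppose that the periods contain a lattice. By \eqref{sign}, both $a_i$ are periodic up to sign. The sets $K_i$ of directions of $\alpha_i$ are then disjoint compact arcs of the projective line of $\LO^2$.

Each $K_i$ contains a timelike direction. Otherwise $\gamma_i$ would be a regular closed curve with $|k_i|\le1$, whereas $|k_i|>1$ at a point of $\gamma_i$ farthest from a given point. The timelike directions form an interval, which meets both $K_1$ and $K_2$ and so is not covered by them. After a boost, the direction of $i$ lies in neither arc. After reversing parameters if necessary, both $\alpha_i$ have $y'>0$. Now both fronts are regular, and their curvatures range over disjoint compact intervals. It remains to order the two curves.
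\end{proof}

We keep the notation $K_i$. Since $\alpha_i$ stays in a convex cone over $K_i$, the direction of $w_i$ belongs to $K_i$. Under the operations of Section 2, the vectors $w_i$ change only by signs, by their order, and by a common isometry.

\begin{lem}\label{iso}
Let $\gamma$ be a regular closed curve, and $w=w(\gamma)=(x,y)$. Then $|A|\le y^2/\pi$ and
$$|Q(w)-\pi^2n^2|\le(|n|+1)\,y^2 .$$
If $n=\pm1$, then $Q(w)\le\pi^2$.
\end{lem}

\begin{proof}
For simple curves, the isoperimetric inequality in $\H^2$ reads $L\ge\psi(|A|)$, where $\psi(t)=\sqrt{t^2+4\pi t}$. The function $\psi$ is increasing and subadditive. Approximating $\gamma$ by generic polygons and splitting these into simple loops, we obtain the same inequality for $\gamma$. Thus $A^2/4+\pi|A|\le y^2$. All the claims follow from this and from the identity $Q(w)-\pi^2n^2=\pi nA+A^2/4-y^2$.
\end{proof}

\begin{teo}[Embedded tori]\label{emb}
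If the immersion of $\LO^2/\Lambda$ in Theorem \ref{tori} is an embedding, then $|n_1|=|n_2|=1$. Its image is invariant under $z\mapsto-z$, and
$$\Lambda=\Z(w_1+w_2)+\Z(w_1-w_2),\qquad Q(w_1)\le\pi^2,\quad Q(w_2)\le\pi^2 .$$
\end{teo}

\begin{proof}
Injectivity gives $\Lambda=\Lambda(\gamma_1,\gamma_2)$. The level sets of the polar angle of $(z_0,z_1)$ foliate $\H_1^3$ by spacelike hyperbolic planes, and a timelike surface is transverse to them. So the torus meets one of these planes, $P$, in a nonempty union of regular simple closed curves. Let $\mu$ be one of them, and let $r_1w_1-r_2w_2\in\Lambda$ be its class. Since $\mu$ is contractible in $\H_1^3$, we have $r_1n_1=r_2n_2$.

The spacelike vectors at a point of $\H_1^3$ form a set homotopy equivalent to a circle. As $P$ is contractible, a spacelike field along $\mu$ has a winding number, which up to sign does not depend on the trivialization of $T\H_1^3$ over $P$. The field $N$ can be deformed through spacelike fields to its orthogonal projection on $TP$. This projection is a nonzero normal of $\mu$ in $P$, so the winding number is $\pm1$ by Hopf's Umlaufsatz.

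In the right-invariant trivialization, $N$ becomes $N\bar f=a_1j\bar a_1$. Since $e^{ui}je^{-ui}=j\cos2u+k\sin2u$, this winds $r_1n_1$ times. Therefore $r_1n_1=r_2n_2=\pm1$, and $|n_1|=|n_2|=1$. In particular $f(u+T_1,v)=-f(u,v)$, where $T_1$ is the period of $\gamma_1$. The rest follows from Theorem \ref{tori} and Lemma \ref{iso}.
\end{proof}

We call a timelike surface \emph{mean convex} if its mean curvature vanishes nowhere. An \emph{oval} is a simple closed regular curve in $\H^2$ whose curvature vanishes nowhere.

\begin{teo}[Mean convex tori]\label{ovals}
Up to congruence, the embedded mean convex Lorentzian flat tori in $\H_1^3$ are exactly the surfaces generated by two ovals, oriented so that $k_1>0>k_2$.
\end{teo}

\begin{proof}
Two directions in $\LO^2$ are equal or orthogonal if and only if the function $\chi=2xy/(x^2+y^2)$ takes the same value on them. So for a mean convex torus, $\chi(K_1)$ and $\chi(K_2)$ are disjoint compact subintervals of $[-1,1]$. A value between them is taken at a timelike direction. Boosts induce increasing homeomorphisms of $[-1,1]$, so we may assume that this value is $0$. After reversing and ordering the curves, they are regular with $k_1>0>k_2$. If the torus is embedded, their turning numbers are $\pm1$. In the Klein model they are then plane curves with nonvanishing curvature and turning number $\pm1$, so they are ovals.

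Conversely, take two ovals with $k_1>0>k_2$. Then $\langle\alpha_1,\alpha_2\rangle>0$, so the surface is mean convex. Suppose that $f(u,v)=f(u',v')=g$. The isometry $z\mapsto gz\bar g$ of $\H^2$ takes $(\gamma_2,\nu_2)(v)$ to $(\gamma_1,\nu_1)(u)$, and $\gamma_2(v')$ to $\gamma_1(u')$. The curve $\gamma_1$ and the image of $\gamma_2$ lie on opposite sides of their common tangent geodesic at $\gamma_1(u)$, and each meets it only at that point. Hence $\gamma_1(u')=\gamma_1(u)$ and $\gamma_2(v')=\gamma_2(v)$. So $(u'-u,v'-v)$ satisfies \eqref{sign}, and $f$ embeds $\LO^2/\Lambda(\gamma_1,\gamma_2)$.
\end{proof}

\section{Isometric embeddings of prescribed tori}

From now on, $S$ denotes the area of $\LO^2/\Lambda$.

\begin{teo}[Existence criterion]\label{crit}
The torus $\LO^2/\Lambda$ has a mean convex isometric embedding into $\H_1^3$ if and only if $\Lambda$ has a basis $\ell,m$ such that
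\begin{equation}\label{C}
Q(\ell\pm m)\le4\pi^2,\qquad Q(\ell)-Q(m)>4\pi^2,\qquad S^2>4\pi^2|Q(m)| .
\end{equation}
\end{teo}

\begin{proof}
We first check that there is an oval of length $L$ enclosing area $A$ whenever $A>0$ and $L^2\ge A^2+4\pi A$. In the Klein model, consider the ellipses centered at the origin with a given ratio of axes in $(0,1]$. Their hyperbolic length increases from $0$ to $\infty$ with their size. So one of them has length $L$, and it depends continuously on the ratio. It lies in the disc of hyperbolic radius $L/4$, so its area tends to $0$ with the ratio. For ratio $1$ it is a circle. The claim follows by continuity.

By this, \eqref{period} and Theorems \ref{emb} and \ref{ovals}, the embedding exists if and only if, up to an isometry, $\Lambda$ has a basis $\ell=w_1+w_2$, $m=w_1-w_2$ with
\begin{equation}\label{quad}
w_1=(x_1,y_1),\quad w_2=(x_2,-y_2),\quad x_i>\pi,\quad y_i>0,\quad Q(w_i)\le\pi^2 .
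\end{equation}
Here we have changed the sign of $w_2$.

Assume \eqref{quad}. Then $Q(\ell\pm m)\le4\pi^2$ and $Q(\ell)-Q(m)=4(x_1x_2+y_1y_2)>4\pi^2$. These imply $Q(m)<0$, because $2Q(\ell)+2Q(m)=Q(\ell+m)+Q(\ell-m)\leq8\pi^2$. Moreover,
$$S=2(x_1y_2+x_2y_1)>2\pi(y_1+y_2)\ge2\pi|Q(m)|^{1/2}.$$

Conversely, assume \eqref{C}. Again $m$ is spacelike. After an isometry, $m$ is a positive multiple of $k$ and $\ell$ has first coordinate $2x>0$. Since $S=2x|Q(m)|^{1/2}$, we have $x>\pi$. Write $(\ell\pm m)/2=(x,\eta_\pm)$, so that $\eta_+>\eta_-$. The first two conditions in \eqref{C} give $\eta_\pm^2\ge x^2-\pi^2>\eta_+\eta_-$. Hence $\eta_+>0>\eta_-$, which is \eqref{quad}.
\end{proof}

\begin{defi}
The \emph{golden torus} of area $S$ is the one whose lattice has coordinates $(a,b)\in\Z^2$ in which $Q=\frac{2S}{\sqrt5}(a^2+ab-b^2)$.
\end{defi}

\begin{lem}\label{arith}
Let $\Lambda$ be golden, with $S>2\sqrt5\,\pi^2$. Suppose that $w_1\pm w_2$ is a basis of $\Lambda$ and $Q(w_i)\le\pi^2$. Then
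$$Q(w_i)=-\frac{p_iS}{2\sqrt5},\qquad |Q(w_1,w_2)|=\frac{dS}{2\sqrt5},$$
for integers $p_1,p_2\ge1$ and $d\ge4$ with $\max(p_1,p_2)\ge11$. If moreover $w_1=(x_1,y_1)$ and $w_2=(x_2,-y_2)$ with $x_i,y_i>0$, then
\begin{equation}\label{gid}
\tfrac{\sqrt5}2\,S=p_1x_2^2+p_2x_1^2+2d\,x_1x_2 .
\end{equation}
\end{lem}

\begin{proof}
The form $a^2+ab-b^2$ is odd on primitive vectors, and the vectors $2w_i$ are primitive. So the $p_i$ are odd integers, and they are positive because $S/(2\sqrt5)>\pi^2$. Since $4Q(w_1,w_2)=Q(w_1+w_2)-Q(w_1-w_2)$, the number $d$ is an integer too.

By \eqref{gram} and $|w_1\wedge w_2|=S/2$, we have $d^2=p_1p_2+5$. Hence $d$ is even and at least $4$. If both $p_i$ were at most $9$, then $p_1p_2$ would be one of the primes $11$, $31$, $59$, which is impossible.

Finally, $Q(w_1,w_2)>0$ in the last case, and $x_2w_1-x_1w_2=(0,S/2)$. Applying $Q$ to this equality gives \eqref{gid}.
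\end{proof}

\begin{teo}[The optimal area]\label{area}
Every Lorentzian flat torus of area greater than $8\sqrt5\,\pi^2$ has a mean convex isometric embedding into $\H_1^3$. The golden torus of area $8\sqrt5\,\pi^2$ has none. For tori that are not golden, area greater than $15.8\pi^2$ suffices.
\end{teo}

\begin{proof}
If a golden torus with $S>2\sqrt5\,\pi^2$ has such an embedding, then \eqref{quad} and \eqref{gid} give $\frac{\sqrt5}2S>(1+11+8)\pi^2$. That is, $S>8\sqrt5\,\pi^2$. This proves the second assertion.

For the others, let $\sigma=S/\pi^2>15.8$ and $\varepsilon=4/\sigma$. The form $q=Q/S$ has discriminant $4$ on $\Lambda$, and \eqref{C} becomes
\begin{equation}\label{Cq}
q(\ell\pm m)\le\varepsilon,\qquad q(\ell)-q(m)>\varepsilon,\qquad 4|q(m)|<\sigma .
\end{equation}

\emph{Case 1: $\Lambda$ contains a primitive null vector $\ell$.} If $\ell,e$ is a basis, the numbers $q(e+t\ell)$, $t\in\Z$, form an arithmetic progression of difference $\pm2$. Choose $m=e+t\ell$ with $\varepsilon-4<q(m)\le\varepsilon-2$. Then \eqref{Cq} holds, since $16-16/\sigma<\sigma$.

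If $\Lambda$ has no nonzero null vector, we use the classical reduction theory of indefinite binary forms \cite[Chapter 1]{CF}. It provides vectors $e_n\in\Lambda$ and integers $c_n\ge1$, for $n\in\Z$, with the following properties. Consecutive vectors form bases, the signs of $q(e_n)$ alternate, and
$$h(t):=q(e_{n-1}+te_n)=q(e_n)(t+a)(t-c-b),\qquad |q(e_n)|=\frac2{c+a+b},$$
where $c=c_n$, $a=[0;c_{n-1},c_{n-2},\dots]$ and $b=[0;c_{n+1},c_{n+2},\dots]$. We shall take $\ell=e_n$ and $m=e_{n-1}+te_n$ for suitable integers $n$ and $t$.

\emph{Case 2: $c_n\ge2$ for some timelike $e_n$.} Then $h(0),h(1),h(2)$ are negative, and
$$|h(1)|=2\Big(\frac1{1+a}+\frac1{c-1+b}\Big)^{-1}\in\big(1,\,2(1+a)\big).$$
If $8(1+a)\le\sigma$, then $t=1$ gives \eqref{Cq}. Otherwise $a>0.975$ and $\sigma<16$. In that event
$$h(-1)<4(1-a)<\tfrac14<\varepsilon,\qquad |h(0)|=2\Big(\frac1a+\frac1{c+b}\Big)^{-1}\in(1,2),$$
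so $t=0$ gives \eqref{Cq}.

\emph{Case 3: $c_n=1$ for all timelike $e_n$.} Take a spacelike $e_n$. The continued fractions $a$ and $b$ have the form $[0;1,*,1,*,\dots]$, which increases with each starred entry. So $a,b\ge\varphi:=(\sqrt5-1)/2$. Take $t=c+2$. Then $h(t\pm1)<0$, $q(\ell)-q(m)>2$, and
$$|q(m)|=2(2-b)\Big(1+\frac{2-b}{c+a+b}\Big)\le2(2-\varphi)\Big(1+\frac{2-\varphi}{c+2\varphi}\Big).$$
If $n$ can be chosen with $c\ge2$, this is at most $4\sqrt5-5<3.95$, and \eqref{Cq} holds. Otherwise all $c_n$ equal $1$. The torus is then golden, $|q(m)|=2\sqrt5$, and \eqref{Cq} holds for $\sigma>8\sqrt5$.
\end{proof}

In particular, every Lorentzian flat torus embeds after rescaling. The lattices of a fixed area form the space $SL_2(\R)/SL_2(\Z)$, which carries an invariant probability measure.

\begin{teo}\label{generic}
For every $S>0$, the lattices of area $S$ whose torus has a mean convex isometric embedding into $\H_1^3$ contain an open dense set of full measure.
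\end{teo}

\begin{proof}
The lattices that satisfy \eqref{C} with strict inequalities form an open set, invariant under boosts. It is nonempty: take $\ell=(2x,0)$ and $m=(0,S/2x)$, with $x$ slightly larger than $\pi$. In null coordinates the boosts are the positive diagonal matrices. They act ergodically, since their action is the geodesic flow of the modular surface \cite[Chapter 9]{EW}. So the set has full measure, and is therefore dense.
\end{proof}

\begin{remark}
The product torus $z_0^2+z_1^2=\cosh^2r$ has area $2\pi^2\sinh2r$, and all its asymptotic curves are geodesics. If this area exceeds $8\sqrt5\,\pi^2$, the proof of Theorem \ref{area} gives an embedding of the same flat torus in which some $w_i$ is spacelike. The corresponding oval is not a circle, so the asymptotic curves of that family are not geodesics. Hence these product tori are not rigid, even among embeddings. In $\S^3$, Clifford tori are rigid among all immersions \cite{EKU}.
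\end{remark}

\section{Obstructions}

Part (ii) of the next lemma is a reverse isoperimetric inequality. For $c<0$ it is a weak form of Drach's inequality \cite{Dr} for $\lambda$-convex curves in $\H^2$. We need both signs of $c$, and give a direct proof.

\begin{lem}\label{words}
Let $X,Y\in\LO^2$ satisfy $\langle X,X\rangle=1=-\langle Y,Y\rangle$. Put $c=\langle X,Y\rangle$ and $s_c=\pi/2+\arctan c$. Suppose that $a(u+T)\equiv\pm a(u)$ and $\bar aa'=t'X+s'Y$ with $t',s'>0$. Write $\int_0^T\bar aa'=2tX+2sY$. Then:
\begin{itemize}
\item[(i)] $2s\ge s_c$.
\item[(ii)] If $a(u+T)\equiv-a(u)$, then $s\ge\min\{s_c,\ \pi/2+\arctan(c\tanh t)\}$.
\end{itemize}
\end{lem}

\begin{proof}
Choose the matrix model in which
$$X=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad Y=\begin{pmatrix}c&-C\\C&-c\end{pmatrix},\qquad C=\sqrt{1+c^2}.$$
The flow of $Y$ turns the vectors of $\R^2$ counterclockwise, and takes time $s_c$ to cross the first or the third quadrant. The flow of $X$ preserves the axes, and turns vectors clockwise in those two quadrants. So a vector moving under nonnegative combinations of $X$ and $Y$ never crosses an axis clockwise, and it needs $Y$-time at least $s_c$ to cross either of those quadrants.

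The vector $\overline{a(u)}a(T)(1,0)^{\top}$ moves in this way as $u$ decreases from $T$ to $0$. It enters the open first quadrant and ends on the first axis. This proves (i).

Call a \emph{word} a finite product of exponentials of nonnegative multiples of $X$ and of $Y$. The same observation shows that a word $V$ of total $Y$-time less than $s_c$ has $V_{21}\ge0\ge V_{12}$. We claim that a word $g$ with total times $t$ and $s<s_c$ satisfies
\begin{equation}\label{GT}
\Rea g\ge\Rea(e^{tX}e^{sY})=\cosh t\cos s+c\sinh t\sin s .
\end{equation}
Indeed, up to a cyclic permutation write $g=e^{t_1X}Ve^{t_2X}W$. With $t_1+t_2$ fixed, its trace is a constant plus
$$e^{t_1-t_2}V_{12}W_{21}+e^{t_2-t_1}V_{21}W_{12}.$$
This is concave in $t_1$, so we can make $t_1$ or $t_2$ zero without increasing the trace. Repeating this leaves a single $X$-factor, which proves \eqref{GT}. By approximation, \eqref{GT} also holds for $g=\overline{a(u_0)}a(u_1)$, when the arc $[u_0,u_1]$ has total times $t$ and $s<s_c$.

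To prove (ii), parametrize $a$ so that $s'$ is constant. By the intermediate value theorem there is $u_0$ such that $[u_0,u_0+T/2]$ and $[u_0+T/2,u_0+T]$ both have total times $t$ and $s$. The corresponding elements satisfy $g_1g_2=-1$. Thus $\Rea g_2=-\Rea g_1$, and one of these numbers is nonpositive. If $s<s_c$, then \eqref{GT} gives $\cot s\le-c\tanh t$, as required.
\end{proof}

\begin{teo}\label{golden}
The golden torus of area $15.9\pi^2$ has no isometric embedding into $\H_1^3$.
\end{teo}

\begin{proof}
Suppose that it has one. By Theorem \ref{emb} and Lemma \ref{arith}, both $w_i$ are spacelike. So $K_1$ and $K_2$ both meet the interval of spacelike directions, and some spacelike direction lies in neither. After a boost and reversals, both $\alpha_i$ have $x'>0$.

The slopes $y'/x'$ of $\alpha_1$ and $\alpha_2$ fill two disjoint compact intervals. Both intervals meet $(-1,1)$, since each $K_i$ contains a timelike direction. After a reflection and an interchange if necessary, there is $\theta\in[0,\pi/2)$ such that the slope of $\alpha_1$ is greater than $-\sin\theta$ and that of $\alpha_2$ is smaller. As the $w_i$ are spacelike, $w_1=(x_1,y_1)$ and $w_2=(x_2,-y_2)$ with $y_i>x_i>0$.

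Apply Lemma \ref{words}(ii) with $Y=(\sec\theta,-\tan\theta)$, taking $X=k$ for $a_1$ and $X=-k$ for $a_2$. Then $c=-\tan\theta$ and $c=\tan\theta$ respectively, and we obtain
\begin{equation}\label{xs}
x_1\ge(\pi-2\theta)\sec\theta\ge2,\qquad x_2\ge\big(\pi+2\arctan(\tan\theta\tanh t)\big)\sec\theta .
\end{equation}
Here $2t=y_2-x_2\sin\theta\ge|Q(w_2)|^{1/2}\cos\theta$, by the Cauchy--Schwarz inequality. The left side of \eqref{gid} is less than $175.5$. We show that its right side $R$ is larger.

Suppose that $p_1\ge11$. Using only $x_2\ge\pi\sec\theta$ and the bound for $x_1$, we get
$$R\ge(20\pi^2-20\pi\theta+4\theta^2)\sec^2\theta\ge20\pi(\pi-\theta)(1+\theta^2)\ge20\pi\Big(\pi-\frac1{2\pi}\Big)>187 .$$

Suppose now that $p_2\ge11$. Then $R\ge x_2^2+11x_1^2+8x_1x_2$. Also $|Q(w_2)|>385$, so $t\ge9.8\cos\theta$.

The function $\tan\theta\,\tanh(9.8\cos\theta)$ is increasing, and it exceeds $0.99$ at $\pi/4$. So if $\theta\ge\pi/4$, then $x_2>6$ and $R>36+44+96=176$.

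If $\theta\le\pi/4$, then $\tanh t>1-10^{-5}$. By \eqref{xs} and the concavity of $\arctan$,
$$R\ge(1-10^{-5})^2\,(20\pi^2-40\pi\theta+16\theta^2)\sec^2\theta .$$
Let $G(\theta)=20\pi^2-40\pi\theta+16\theta^2-175.6\cos^2\theta$. On $[0,\pi/4]$ we have $G''\ge32$, while $G(0.35)>0.41$ and $|G'(0.35)|<1.34$. Hence $G>0.41-1.34^2/64>0$ on that interval. It follows that $R>175.6\,(1-10^{-5})^2>175.5$, a contradiction.
\end{proof}

For immersions the turning numbers are arbitrary, and the torus may be a finite cover. There is still an arithmetic obstruction.

\begin{pro}\label{near}
In Theorem \ref{tori}, suppose that $S_0:=|w_1\wedge w_2|\le1$. Then
$$|Q(w_i)-\pi^2n_i^2|\le S_0^2\qquad\text{for at least one }i.$$
\end{pro}

\begin{proof}
Write $w_i=(x_i,y_i)$, and choose $\kappa$ with $k_1>\kappa>k_2$. We may assume that $\kappa\ge0$, after reflecting, reversing and interchanging the curves. We first show that $Q(w_1)>2$.

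If $\kappa\ge1$, then $\alpha_1$ is timelike. Boost so that $w_1=(x,0)$, and use the matrix model in which $i$ is the rotation by a right angle and $k$ is a reflection. Then $\alpha_1=(x',y')$ turns vectors with angular speed between $x'-|y'|>0$ and $x'+|y'|<2x'$. The total angle over a period is a positive multiple of $\pi$. So $x>\pi/2$ and $Q(w_1)>2$.

If $0\le\kappa<1$, apply Lemma \ref{words}(i) to $a_1$ with $X=k$ and $Y=i$, and to $a_2$ with $X=(\kappa,1)/\sqrt{1-\kappa^2}$ and $Y=-i$. In both cases $c\ge0$, so $x_1\ge\pi/2$ and $\kappa y_2-x_2\ge\pi/2$. Then
$$1\ge S_0=y_2(x_1-\kappa y_1)+y_1(\kappa y_2-x_2)\ge\pi y_1/2 ,$$
and $Q(w_1)\ge\pi^2/4-4/\pi^2>2$.

Now relabel the curves so that $Q_1:=Q(w_1)\ge Q(w_2)$; then $Q_1>2$. Boost so that $w_1$ is a multiple of $i$. This direction lies in $K_1$, hence not in $K_2$, so the new front $\gamma_2$ is regular. The degree $|n_2|$ is unchanged, and in the new coordinates $y_2^2=S_0^2/Q_1<1/2$. By \eqref{period} and Lemma \ref{iso},
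$$\pi|n_2|\le|x_2|+\frac{y_2^2}{2\pi}\le\sqrt{Q_1+\tfrac12}+\frac1{4\pi}.$$
Since $Q_1>2$, this gives $|n_2|+1<Q_1$. Lemma \ref{iso} now yields $|Q(w_2)-\pi^2n_2^2|\le Q_1y_2^2=S_0^2$.
\end{proof}

\begin{teo}[Tori that do not immerse]\label{none}
Let $M\ge32$ be an integer with $M\equiv2\pmod 3$. The torus $\R^2/\Z^2$ with the metric
$$\frac{\pi^2}M\,(-da^2+3\,db^2)$$
has no isometric immersion into $\H_1^3$.
\end{teo}

\begin{proof}
Its area is $S=\sqrt3\,\pi^2/M<1$. Suppose that an immersion exists. By Theorem \ref{tori}, its lattice $\Lambda$ has some finite index $r$ in $\Z w_1+\Z w_2$, and $S_0=S/r$. Choose $i$ as in Proposition \ref{near}. The nonzero vector $rw_i$ belongs to $\Lambda$; let $(a,b)\in\Z^2$ be its coordinates. Multiplying the inequality of that proposition by $Mr^2/\pi^2$, we get
$$|a^2-3b^2-M(rn_i)^2|\le3\pi^2/M<1 .$$
So $a^2-3b^2=Mz^2$ with $z=rn_i$. Reducing modulo $3$ shows that $3$ divides $a$ and $z$, and then $b$. By descent $a=b=z=0$, a contradiction.
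\end{proof}

\section{The Dajczer--Nomizu completeness question}

The surfaces of Dajczer and Nomizu \cite[Theorem 7.6]{DN} are those of the form $b_1(s)\overline{b_2(t)}$, where $b_1$ is timelike, $b_2$ is spacelike, both have unit speed, and $\bar b_ib_i'\in\LO^2$. They asked whether such a surface is complete when both curves are defined on $\R$. A counterexample and a sufficient condition were given in \cite[Theorem 27]{LMP}. We can now say exactly when the answer is positive. After reversing parameters if necessary, write
$$\bar b_1b_1'=(\cosh\theta_1,\sinh\theta_1),\qquad \bar b_2b_2'=(\sinh\theta_2,\cosh\theta_2).$$

\begin{teo}
The surface $b_1(s)\overline{b_2(t)}$, $(s,t)\in\R^2$, is geodesically complete if and only if, for both signs $\epsilon$,
$$\int_{\R_\epsilon}e^{\theta_1}+\int_{\R_{-\epsilon}}e^{\theta_2}=\infty\qquad\text{and}\qquad\int_{\R_\epsilon}e^{-\theta_1}+\int_{\R_\epsilon}e^{-\theta_2}=\infty .$$
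Otherwise it is isometric to a half-plane or a strip of $\LO^2$ bounded by null lines.
\end{teo}

\begin{proof}
In the null coordinates $x+y$ and $x-y$, the map $\Phi$ of \eqref{rep} is the map of Lemma \ref{plane} with $p_i=e^{\theta_i}$ and $r_i=e^{-\theta_i}$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AU} S. Akamine, M. Umehara, Entire flat Chebyshev metrics and applications to zero mean curvature surfaces in Lorentz-Minkowski space, arXiv:2611.38640.
\bibitem{Al} V. Alexandrov, Around Efimov's differential test for homeomorphism, arXiv:2006.15322.
\bibitem{BFLM} M. Barros, A. Ferr\'andez, P. Lucas, M. A. Mero\~no, Hopf cylinders, B-scrolls and solitons of the Betchov--Da Rios equation in the three-dimensional anti-de Sitter space, \emph{C. R. Acad. Sci. Paris} {\bf 321} (1995), 505--509.
\bibitem{Ca} Y. Carri\`ere, Autour de la conjecture de L. Markus sur les vari\'et\'es affines, \emph{Invent. Math.} {\bf 95} (1989), 615--628.
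\bibitem{Ce} T. E. Cecil, On the completeness of flat surfaces in $S^3$, \emph{Colloq. Math.} {\bf 33} (1975), 139--143.
\bibitem{CF} T. W. Cusick, M. E. Flahive, \emph{The Markoff and Lagrange Spectra}, Amer. Math. Soc., 1989.
\bibitem{DS} J. Dadok, J. Sha, On embedded flat surfaces in $S^3$, \emph{J. Geom. Anal.} {\bf 7} (1997), 47--55.
\bibitem{DN} M. Dajczer, K. Nomizu, On flat surfaces in $S^3_1$ and $H^3_1$, in \emph{Manifolds and Lie Groups}, Birkh\"auser, 1981, 71--108.
\bibitem{Dr} K. Drach, About an isoperimetric property of $\lambda$-convex lunes on the Lobachevsky plane, arXiv:1402.2688.
\bibitem{EW} M. Einsiedler, T. Ward, \emph{Ergodic Theory with a View towards Number Theory}, Springer, 2011.
\bibitem{EKU} K. Enomoto, Y. Kitagawa, M. Umehara, Rigidity of the Clifford tori as immersed surfaces in the 3-sphere, arXiv:2612.15986.
\bibitem{K1} Y. Kitagawa, Periodicity of the asymptotic curves on flat tori in $S^3$, \emph{J. Math. Soc. Japan} {\bf 40} (1988), 457--476.
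\bibitem{K2} Y. Kitagawa, Embedded flat tori in the unit 3-sphere, \emph{J. Math. Soc. Japan} {\bf 47} (1995), 275--296.
\bibitem{LMP} M. A. Le\'on-Guzm\'an, P. Mira, J. A. Pastor, The space of Lorentzian flat tori in anti-de Sitter 3-space, \emph{Trans. Amer. Math. Soc.} {\bf 363} (2011), 6549--6573; arXiv:0905.3991.
\bibitem{Pi} U. Pinkall, Hopf tori in $S^3$, \emph{Invent. Math.} {\bf 81} (1985), 379--386.
\bibitem{Sa} S. Sasaki, On complete surfaces with Gaussian curvature zero in 3-sphere, \emph{Colloq. Math.} {\bf 26} (1972), 165--174.
\end{thebibliography}

\end{document}
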